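# Event structures and Petri nets with self-loops: the full correspondence, with an optimal number of places

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Glabbeek and Plotkin proved that pure event structures correspond to 1-occurrence Petri nets without self-loops, and conjectured that purity is unnecessary. We prove the correspondence without purity, extend it to infinite configurations and to subclasses, and determine its cost. An event structure with $n$ events needs $\Theta(3^n/n^{3/2})$ places in the worst case, and $\Theta(3^n/n^{1/2})$ if arc weights are not allowed. The upper bound rests on a new result on threshold functions: the maximum dimension of an $m$-player simple game is $\Theta(2^m/m^{3/2})$. This closes a gap of order $\sqrt m$.

## 1. Introduction

### Previous results

Van Glabbeek and Plotkin [4] give translations between configuration structures, propositional theories, pure event structures and pure 1-occurrence nets. Other pure nets are handled by unfolding them into 1-occurrence nets. Their correspondence with nets has four limitations.

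1. It excludes self-loops. The extension to impure structures, preserving the step transition relation, is conjectured in [4, §2.4].
2. It ignores infinite configurations.
3. It matches several classes of event structures with classes of nets, but leaves the locally conjunctive (stable) class open [4, §5.5].
4. It uses one place per clause and no arc weights, and does not address how large a net has to be.

The earlier extended abstract [3] announces that these event structures match the expressive power of arbitrary nets. We therefore claim no priority for the bare existence of a translation on finite configurations, although we prove it. Prisacariu [10] compares impure event structures with ST-structures, whose pairs of started and finished events we also use.

A place without self-loops is a linear inequality on configurations, so Jeroslow's theorem [7] gives a worst case of $\Theta(2^n)$ places for pure nets. We know of no previous tight bound when self-loops are allowed.

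The size question leads to a classical extremal problem. A *down-set* on a finite set $V$ is a family of subsets closed under taking subsets. A *threshold family* is a down-set of the form
$$\{A\subseteq V: w(A)\le\theta\},\qquad w:V\to\mathbb N,\quad \theta\in\mathbb N,$$
where $w(A)=\sum_{v\in A}w(v)$. Let $t(m)$ be the least $t$ such that every down-set on $m$ points is a union of at most $t$ threshold families. This is the maximum dimension of a simple game with $m$ players, or equivalently the maximum threshold number of a monotone Boolean function. The best previous bounds we know are
$$\frac1m\binom m{\lfloor m/2\rfloor}\le t(m)=O(2^m/m).$$
The lower bound is due to Zuev and Trishin [12]; see also Olsen, Kurz and Molinero [9]. The upper bound is due to Olsen [8], who used covering codes to improve the bound $\binom m{\lfloor m/2\rfloor}$ of Taylor and Zwicker [11].

### New results

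Let $p(n)$ be the least $p$ such that every rooted event structure with $n$ events, pure or not, is transition equivalent to a 1-occurrence net with at most $p$ places. Define $p_W(n)$ in the same way for nets whose arc weights are at most $W$.

**Theorem A.** *These numbers are finite for all $W\ge1$, and*
$$p(n)=\Theta\!\left(\frac{3^n}{n^{3/2}}\right),\qquad p_1(n)=\Theta\!\left(\frac{3^n}{n^{1/2}}\right),\qquad p_2(n)=O\!\left(\frac{3^n\log n}{n^{3/2}}\right).$$
*The lower bounds hold even if only the steps from reachable configurations must be preserved.*

Thus every translation without arc weights, including every translation by clauses, loses a factor of order $n$ in the worst case.

**Theorem B.** $t(m)=\Theta(2^m/m^{3/2})$.

We also prove three structural results.

- **Theorem C** extends the four-way correspondence to self-loops and infinite configurations, together with its subclasses.
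- **Theorem D** shows that the missing locally conjunctive class has no place-by-place characterisation.
- **Proposition E** addresses a question of [4, §5.3] on intersections of secured configurations.

## 2. Definitions

Fix a set $E$ of events. A *cell* is a pair $(x,y)$ with $x\subseteq y\subseteq E$: the events of $y$ have started and those of $x$ have finished. It is *finite* if $y$ is finite. Its *faces* are the cells $(x',y')$ with $x\subseteq x'\subseteq y'\subseteq y$. Unions and intersections of cells are taken componentwise.

A *complex* is a set $K$ of cells that contains $(\emptyset,\emptyset)$ and is closed under taking faces. Its *configurations* are the sets $x$ with $(x,x)\in K$. We write $K_{\rm fin}$ for its set of finite cells.

**Event structures.** An event structure $\mathbf E=(E,\vdash)$ has a relation $\vdash$ between subsets of $E$. If $X\vdash Y$, we call $X$ an *enabler* of $Y$. We always assume that $\mathbf E$ is *rooted*, that is, $\emptyset\vdash\emptyset$. This is necessary because $\emptyset$ is a configuration of every net. Put
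$$K(\mathbf E)=\{(x,y): x\subseteq y,\text{ and every }Y\subseteq y\text{ has an enabler }X\subseteq x\}.$$
This is a complex. It is the step transition relation of [4], and its configurations are the left-closed configurations of [4].

Write $\mathrm{Con}(V)$ if every subset of $V$ has an enabler. As in [4], $\mathbf E$ is

- *pure* if $X\vdash Y$ implies $X\cap Y=\emptyset$;
- *singular* if $X\vdash Y$ implies $X=\emptyset$ or $|Y|=1$;
- *conjunctive* if $\bigcap X_i\vdash Y$ for every nonempty family of enablers $X_i$ of $Y$;
- *locally conjunctive* if the same holds whenever $\mathrm{Con}(Y\cup\bigcup X_i)$.

**Clauses.** For $Y,Z\subseteq E$, a cell $(x,y)$ *satisfies* the clause $Y\Rightarrow Z$ if $Y\subseteq y$ implies $Z\cap x\ne\emptyset$. On cells $(x,x)$ this is the usual semantics. On general cells, a clause with $Y\cap Z\neq\emptyset$ is no longer a tautology.

**Nets.** A place $s$ of a net with transition set $E$ is given by $(a,b,I)$. It initially holds $I\in\mathbb N$ tokens, and transition $e$ consumes $a(e)\in\mathbb N$ and produces $b(e)\in\mathbb N$ of its tokens. The numbers $a(e)$ and $b(e)$ are the *arc weights*; a net is *without arc weights* if they are all at most 1. Put
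$$s^\bullet=\{e:a(e)>0\},\qquad {}^\bullet s=\{e:b(e)>0\}.$$

A net is a *1-occurrence net* if every finite multiset $X$ satisfying $a(X)\le I+b(X)$ at all places is a set. A *guard* for $e$ is a place with one token whose only arc goes to $e$ and has weight 1. A net is *guarded* if every transition has a guard. Guarded nets are 1-occurrence nets.

After $x$ has fired, the place holds $I-a(x)+b(x)$ tokens. This suffices for the step $y\setminus x$ exactly when
$$a(y)\le I+b(x).\tag{1}$$
The place *allows* $(x,y)$ if (1) holds and *forbids* it otherwise. Guards allow every cell.

For a 1-occurrence net $N$, the finite cells allowed by all places form a complex $K_{\rm fin}(N)$. This is its step transition relation in [4]. Two structures are *transition equivalent* if they have the same events and the same step transition relation.

If every $s^\bullet$ is finite, then $a(y)$ is always finite. Hence (1) is unambiguous for infinite cells too, with $b(x)\in\mathbb N\cup\{\infty\}$. For such nets, $K(N)$ denotes the set of all cells allowed by every place.

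## 3. The correspondence

Fix $k\in\{2,3,\dots\}\cup\{\omega\}$. Call a set *small* if it has at most $k$ elements; for $k=\omega$, small means finite. An event structure has *$k$-ary conflict* if $\emptyset\vdash Y$ whenever $Y$ is not small. The cases $k=2$ and $k=\omega$ are binary and finite conflict in [4].

For a complex $K$, write $X\Vdash Y$ if $(X,X\cup Y)\in K$.

- $K$ is *$k$-determined* if it contains every cell $(x,y)$ such that each small $Y\subseteq y$ has some $X\subseteq x$ with $X\Vdash Y$.
- A set is *consistent* in $K$ if each of its small subsets lies in a configuration.
- A family of cells $(x_i,y_i)$ is *consistent* if $\bigcup y_i$ is consistent.

| | Event structure | Complex is closed under | Clause $Y\Rightarrow Z$ | Place $s$ |
|---|---|---|---|---|
| (S) | singular | unions of consistent families | $\lvert Y\rvert=1$ or $Z=\emptyset$ | $\lvert s^\bullet\rvert=1$ or ${}^\bullet s=\emptyset$ |
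| (C) | conjunctive | intersections of nonempty families | $\lvert Z\rvert\le1$ | $\lvert{}^\bullet s\rvert\le1$ |
| (L) | locally conjunctive | intersections of nonempty consistent families | – | – |

**Theorem C.** *Let $\Pi$ be a possibly empty set of rows of the table, and let $K$ be a set of cells. The following are equivalent.*

*(i) $K=K(\mathbf E)$ for an event structure with $k$-ary conflict and the properties $\Pi$.*

*(ii) $K$ is a $k$-determined complex with the properties $\Pi$.*

*If* (L) $\notin\Pi$*, they are also equivalent to each of the following.*

*(iii) $K$ is the set of cells satisfying some set of clauses $Y\Rightarrow Z$, each with $Y$ small and nonempty and with the properties $\Pi$.*

*(iv) $K=K(N)$ for a 1-occurrence net in which every place has $s^\bullet$ small and has the properties $\Pi$.*

*The net in (iv) can be taken guarded and without arc weights.*

*Proof.* **(i)⇒(ii).** If $X\Vdash Y$, then $X$ contains an enabler of $Y$. Sets that are not small are enabled by $\emptyset$. Hence $K$ is $k$-determined. Likewise, every consistent set $V$ satisfies $\mathrm{Con}(V)$.

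Take a family of cells $(x_i,y_i)\in K$. For (S), suppose it is consistent, and let $Y\subseteq\bigcup y_i$. If $|Y|=1$, then $Y$ lies in some $y_i$ and has an enabler inside $x_i$. Otherwise $Y$ has an enabler by consistency, and singularity forces it to be $\emptyset$. So the union lies in $K$.

For (C) and (L), let $Y\subseteq\bigcap y_i$ and choose enablers $X_i\subseteq x_i$. Then $\bigcap X_i\vdash Y$, where in case (L) we use $\mathrm{Con}(\bigcup y_i)$. So the intersection lies in $K$.

**(ii)⇒(i).** Define $X\vdash Y$ as follows.

- If $Y$ is not small, require $X=\emptyset$.
- If $Y$ is small, $|Y|\ne1$ and (S) $\in\Pi$, require that $X=\emptyset$ and that $Y$ lies in a configuration.
- In all other cases, require $X\Vdash Y$.

This structure is rooted, has $k$-ary conflict, and is singular if (S) $\in\Pi$. Every small set with an enabler lies in a configuration of $K$. So $\mathrm{Con}(V)$ implies that $V$ is consistent in $K$.

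If $(x,y)\in K$ and $Y\subseteq y$, then $x\Vdash Y$, and $Y$ lies in the configuration $y$. Hence $K\subseteq K(\mathbf E)$.

Conversely, let $(x,y)\in K(\mathbf E)$. If (S) $\notin\Pi$, then $(x,y)\in K$ because $K$ is $k$-determined. If (S) $\in\Pi$, choose for each $e\in y$ a set $X_e\subseteq x$ with $X_e\Vdash\{e\}$. Since $\mathrm{Con}(y)$ holds, the cells $(X_e,X_e\cup\{e\})$ form a consistent family. Their union $(\bigcup X_e,y)$ lies in $K$ and has $(x,y)$ as a face.

For (C) and (L), only the third case of the definition needs checking. If $X_i\Vdash Y$ for all $i$, then intersecting the cells $(X_i,X_i\cup Y)$ gives $\bigcap X_i\Vdash Y$. In case (L), this family is consistent because $\mathrm{Con}(Y\cup\bigcup X_i)$ holds.

**(i)⇒(iii).** For each small nonempty $Y$, take the following clauses.

- If $Y$ has no enabler, take $Y\Rightarrow\emptyset$.
- If $Y$ has an enabler and (C) $\in\Pi$, take $Y\Rightarrow\{e\}$ for each $e$ in its least enabler.
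- Otherwise, take $Y\Rightarrow Z$ for each $Z$ that meets every enabler of $Y$.

In each case, a cell $(x,y)$ with $Y\subseteq y$ satisfies these clauses if and only if $x$ contains an enabler of $Y$. For "only if" in the third case, consider $Z=E\setminus x$. All other sets $Y$ are enabled by $\emptyset$, so the clauses define $K$. If $\mathbf E$ is singular and $|Y|\ne1$, the second and third cases produce no clause.

**(iii)⇒(iv).** We use the clause places of [4]. For $Y\Rightarrow Z$, let $a$ and $b$ be the indicator functions of $Y$ and $Z$, and let $I=|Y|-1$. This place forbids $(x,y)$ exactly when
$$|y\cap Y|\ge |Y|+|x\cap Z|,$$
that is, when $Y\subseteq y$ and $x\cap Z=\emptyset$. Now add guards.

**(iv)⇒(i).** Let $X\vdash Y$ if $a(Y)\le I+b(X)$ at every place $s$ with $Y\subseteq s^\bullet$. This structure is rooted and has $k$-ary conflict.

If $(x,y)\in K(N)$, then $x\vdash Y$ for all $Y\subseteq y$. If $(x,y)\in K(\mathbf E)$, then taking $Y=y\cap s^\bullet$ gives (1) at $s$. So $K(\mathbf E)=K(N)$.

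Under (C) we have $b(\bigcap X_i)=\min_i b(X_i)$ at every place, so $\mathbf E$ is conjunctive. Under (S), the truth of $X\vdash Y$ does not depend on $X$ when $|Y|\ne1$. For such $Y$, keep only the enabling with $X=\emptyset$, if there is one. This makes $\mathbf E$ singular and preserves $K(\mathbf E)$ and the other properties. ∎

**Corollary 1 (the conjecture of [4, §2.4]).** *Every 1-occurrence net is transition equivalent to an event structure. For every rooted event structure $\mathbf E$ there is a 1-occurrence net $N$ with $K_{\rm fin}(N)=K_{\rm fin}(\mathbf E)$.*

*Proof.* Given $N$, let $\vdash$ be the relation $\Vdash$ of $K_{\rm fin}(N)$. Closure under faces gives $K_{\rm fin}(N)\subseteq K(\mathbf E)$. Conversely, if $(x,y)\in K(\mathbf E)$, then taking $Y=y$ exhibits $(x,y)$ as a face of a cell of $K_{\rm fin}(N)$.

Given $\mathbf E$, add $\emptyset\vdash Y$ for all infinite $Y$. This changes no finite cell. Now apply Theorem C with $k=\omega$. ∎

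The restriction to finite cells in Corollary 1 is forced by the definitions of [4], under which nets have only finite configurations.

Row (L) has no entry for places, and none is possible.

**Theorem D.** *Let $\mathcal N$ be a class of guarded nets that is closed under deleting places other than guards. Suppose that for each $N\in\mathcal N$ there is a locally conjunctive $\mathbf E$ with $K_{\rm fin}(N)=K_{\rm fin}(\mathbf E)$. Then each of these complexes is closed under all nonempty intersections. In particular, some locally conjunctive event structure with three events is represented by no net in $\mathcal N$.*

*Proof.* Since the cells are finite, it suffices to show that each place $s=(a,b,I)$ of $N$ allows the intersection of any two finite cells $(x,y)$ and $(x',y')$ that it allows. The net consisting of $s$ and the guards lies in $\mathcal N$. Let $\mathbf E$ be a locally conjunctive structure representing that net.

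Delete from $x'$ and $y'$ every $e\in y'\setminus y$ with $a(e)>b(e)$. This preserves (1) and leaves the intersection of the two cells unchanged. For $z=y\cup y'$ we now have
$$a(z)=a(y)+a(y'\setminus y)\le I+b(y)+b(y'\setminus y)=I+b(z).$$
So $z$ is a configuration of $\mathbf E$, and $\mathrm{Con}(z)$ holds. Each $Y\subseteq y\cap y'$ has enablers $X\subseteq x$ and $X'\subseteq x'$, and local conjunctivity gives $X\cap X'\vdash Y$. Hence $s$ allows the intersection.

For the last assertion, take $E=\{1,2,3\}$ with $\{1\}\vdash\{3\}$, $\{2\}\vdash\{3\}$, and $\emptyset\vdash Y$ for $Y\ne\{3\},\{1,2\}$. This structure is locally conjunctive. The sets $\{1,3\}$ and $\{2,3\}$ are configurations, but $\{3\}$ is not. ∎

The theorem applies in particular to classes of pure nets. It rules out conditions imposed on each place separately, as used in [4, §5.5], and also characterisations by forbidden sets of places.

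## 4. Covering down-sets by threshold families

We use two published results.

- **Asymmetric covering codes** (Cooper, Ellis and Kahng [2], radius 1, after complementation). There is a constant $\gamma$ such that every finite nonempty set $P$ has a family $\mathcal D$ of at most $\gamma 2^{|P|}/|P|$ subsets with the following property: every subset of $P$ has the form $D$ or $D\cup\{v\}$ with $D\in\mathcal D$.
- **Chain decomposition** (de Bruijn, Tengbergen and Kruyswijk [1]). The subsets of a $q$-element set can be partitioned into $\binom q{\lfloor q/2\rfloor}$ saturated chains. Here *saturated* means that consecutive members differ by one element.

Olsen [8] spends one threshold family on each codeword. The next lemma lets a single family serve a whole chain of codewords.

**Lemma 2.** *Let $\Delta$ be a down-set on a disjoint union $V=P\cup Q$. Let $D\subseteq P$, and let $C_0\subset\dots\subset C_r$ be a saturated chain of subsets of $Q$ with $D\cup C_0\in\Delta$. Then some threshold family $T\subseteq\Delta$ contains every member of $\Delta$ of the form $D\cup C_i$ or $D\cup\{v\}\cup C_i$ with $v\in P\setminus D$.*

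*Proof.* Indices $i$ with $D\cup C_i\notin\Delta$ contribute no such member. So we may shorten the chain and assume $D\cup C_r\in\Delta$. Write $C_i\setminus C_{i-1}=\{q_i\}$, and put
$$U=\{v\in P\setminus D: D\cup\{v\}\cup C_0\in\Delta\}.$$
For $v\in U$, let $h(v)$ be the largest $i\le r$ with $D\cup\{v\}\cup C_i\in\Delta$. Set $\theta=2^{r+1}$ and
$$w(v)=\begin{cases}0&v\in D\cup C_0,\\ 2^{i-1}&v=q_i,\ 1\le i\le r,\\ \theta-(2^{h(v)}-1)&v\in U,\\ \theta+1&\text{otherwise.}\end{cases}$$
Let $T=\{A:w(A)\le\theta\}$. Since $w(D\cup C_i)=2^i-1$, all the required sets lie in $T$.

Now let $A\in T$. Then $A\subseteq D\cup C_r\cup U$. Every element of $U$ weighs more than $\theta/2$, so $A$ contains at most one of them.

If it contains none, then $A\subseteq D\cup C_r\in\Delta$. If it contains $v\in U$, then $w(A\setminus\{v\})<2^{h(v)}$. So $A$ contains no $q_i$ with $i>h(v)$, and $A\subseteq D\cup\{v\}\cup C_{h(v)}\in\Delta$. ∎

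**Proof of Theorem B.** Let $m\ge2$, and split $V$ into $P$ and $Q$ with $|P|=\lceil m/2\rceil$ and $|Q|=q=\lfloor m/2\rfloor$. Take a covering code $\mathcal D$ on $P$ and a chain decomposition on $Q$. Apply Lemma 2 to every pair of a codeword and a chain that satisfies its hypothesis.

Every $A\in\Delta$ is covered: use a codeword for $A\cap P$ and the chain through $A\cap Q$. Hence
$$t(m)\le\frac{\gamma\,2^{|P|}}{|P|}\binom q{\lfloor q/2\rfloor}=O(2^m/m^{3/2}).$$
The matching lower bound is that of [12]. ∎

Lemma 2 uses large weights. Weights at most 2 cost no more than a logarithmic factor. Below, $A+v$ and $A-r$ denote adding a new element and removing an element, and $B=\binom m{\lfloor m/2\rfloor}$.

**Lemma 3.** *Let $\mathcal A$ be an antichain on $m\ge1$ points whose members have sizes in $[m/3,2m/3]$. Let $\delta\ge1$, and suppose that for every set $D$, at most $\delta$ members of $\mathcal A$ have the form $D+v$. Then $|\mathcal A|\le 90\,\delta B/m$.*

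The case $\delta=1$ corresponds to the distance-3 case of the antichain code theorem of Gunby, He, Narayanan and Spiro [6].

*Proof.* Let $\Gamma$ be the down-set generated by $\mathcal A$. A *boundary edge* is a pair $(X,X+v)$ with $X\in\Gamma$ and $X+v\notin\Gamma$. A uniformly random maximal chain contains at most one boundary edge. It contains a given one with probability
$$\frac1{m\binom{m-1}{|X|}}\ge\frac1{mB}.$$
So there are at most $mB$ boundary edges.

Let $u(Y)$ be the number of members of $\mathcal A$ of the form $Y-r$. For $A\in\mathcal A$, counting the pairs $r\in A$, $v\notin A$ with $A-r+v\in\mathcal A$ gives
$$\sum_{v\notin A}\bigl(u(A+v)-1\bigr)\le|A|(\delta-1)\le2(m-|A|)(\delta-1).$$
Hence at least half of the $v\notin A$ satisfy $u(A+v)\le4\delta$. There are therefore at least $|\mathcal A|m^2/18$ triples $(A,r,v)$ with $A\in\mathcal A$, $r\in A$, $v\notin A$ and $u(A+v)\le4\delta$.

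For each such triple, $A-r\in\Gamma$ and $A+v\notin\Gamma$. So one of
$$(A-r,\ A-r+v),\qquad(A-r+v,\ A+v)$$
is a boundary edge. A given edge arises from at most $\delta$ triples in the first way, and from at most $4\delta$ in the second. Thus $|\mathcal A|m^2/18\le5\delta mB$. ∎

**Lemma 4.** *Every down-set $\Delta$ on $m\ge2$ points is a union of $O(2^m\log m/m^{3/2})$ threshold families with $\theta=1$ and weights at most 2.*

*Proof.* For $D\in\Delta$, give weight 0 to the elements of $D$, weight 1 to those $v\notin D$ with $D+v\in\Delta$, and weight 2 to the rest. With $\theta=1$ this defines a threshold family inside $\Delta$, the *star* of $D$. It contains $D$ and every $D+v\in\Delta$.

It suffices to cover the maximal members of $\Delta$ by stars. By Sperner's theorem there are at most $B$ of them. By Hoeffding's inequality, at most $2^{m+1}e^{-m/18}$ have size outside $[m/3,2m/3]$. Give each of these its own star.

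Cover the others greedily. Put $L=90B/m$. By Lemma 3, at every stage some star covers at least a fraction $1/L$ of those still uncovered. After $\lceil L\ln m\rceil$ stages at most $B/m$ remain, and each of these receives its own star. ∎

## 5. Proof of Theorem A

Let $E=\{1,\dots,n\}$. By (1), a place $(a,b,I)$ forbids $(x,y)$ exactly when
$$\varphi(x,y):=a(E\setminus y)+b(x)\le\theta,\qquad\text{where }\theta=a(E)-I-1.\tag{2}$$
Conversely, any $a,b:E\to\mathbb N$ and any integer $\theta$ define a place in this way, provided (2) fails at $(\emptyset,\emptyset)$. That proviso says exactly that $I\ge0$.

### Upper bounds

Let $K=K(\mathbf E)$. For each $x\subseteq E$, put
$$\Delta_x=\{A\subseteq E\setminus x:\ (x,E\setminus A)\notin K\}.$$
This is a down-set because $K$ is closed under faces. Write it as a union of threshold families. For each of them, given by $(w,\theta)$, define a place with the same $\theta$ and with
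$$(a(e),b(e))=\begin{cases}(\theta+1,\ 0)&e\in x,\\ (w(e),\ \theta+1)&e\notin x.\end{cases}$$

A cell $(x',y')$ satisfies (2) if and only if
$$x'\subseteq x\subseteq y'\quad\text{and}\quad w(E\setminus y')\le\theta.$$
In that case its face $(x,y')$ is not in $K$, so $(x',y')\notin K$. Hence (2) holds at no cell of $K$. In particular it fails at $(\emptyset,\emptyset)$, so the place is well defined.

Every cell $(x,y)\notin K$ is forbidden by a place built from $\Delta_x$. After adding $n$ guards, we obtain a 1-occurrence net $N$ with $K(N)=K$. Therefore
$$p(n)\le n+\sum_{m=0}^n\binom nm t(m).$$

For fixed $\alpha>0$ we have
$$\sum_{m=0}^n\binom nm\frac{2^m}{(m+1)^{\alpha}}\le3^n\left(e^{-n/18}+(n/2)^{-\alpha}\right)=O(3^n/n^\alpha),\tag{3}$$
because a binomial variable with parameters $(n,2/3)$ is below $n/2$ with probability at most $e^{-n/18}$. The three upper bounds now follow.

- Theorem B and (3) give $p(n)=O(3^n/n^{3/2})$.
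- The families of Lemma 4 give places with arc weights at most 2. So $p_2(n)=O(3^n\log n/n^{3/2})$.
- For $p_1$, use one family for each maximal $A\in\Delta_x$, with $\theta=0$ and $w$ the indicator function of the complement of $A$. All arc weights are then at most 1. Sperner's theorem and (3) give $p_1(n)=O(3^n/n^{1/2})$.

### Lower bounds

We combine the parity example of [7], the exchange argument of [12] and the checksum of Graham and Sloane [5].

Write a cell $(x,y)$ as a word $f\in\{0,*,1\}^n$, with 1 on $x$, a star $*$ on $y\setminus x$, and 0 elsewhere. Faces are obtained by replacing stars with bits, and
$$\varphi(f)=\sum_{f_e=0}a(e)+\sum_{f_e=1}b(e).$$

Let $n\ge6$ and $d=\lfloor n/3\rfloor$. For a set $\mathcal C$ of words with exactly $d$ stars, let $K_{\mathcal C}$ consist of the cells that have no face in $\mathcal C$. This is a complex, so by Theorem C with $k=\omega$ it comes from an event structure. It contains every word with fewer than $d$ stars, and every word outside $\mathcal C$ with exactly $d$ stars.

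Since $d\ge2$, every subset of $E$ is a reachable configuration. Preserving the steps from reachable configurations therefore means preserving all of $K_{\mathcal C}$.

Let $\mathcal C_0$ consist of the words with $d$ stars and an even number of 1s. By Stirling's formula,
$$|\mathcal C_0|=\binom nd2^{n-d-1}=\Theta(3^n/\sqrt n).$$

**Without arc weights.** Suppose a place with weights at most 1 allows all of $K_{\mathcal C_0}$ and forbids $f\in\mathcal C_0$.

Flipping any bit of $f$ gives an allowed word, so it strictly increases $\varphi$. Hence $(a(e),b(e))=(0,1)$ where $f_e=0$, and $(a(e),b(e))=(1,0)$ where $f_e=1$. Thus $\varphi(f)=0$, and $\theta\ge0$.

Replacing a star of $f$ by either bit also gives an allowed word. So $(a(e),b(e))=(1,1)$ where $f_e=*$.

The place therefore determines $f$. Each word of $\mathcal C_0$ needs its own place, and $p_1(n)\ge|\mathcal C_0|$.

**With arbitrary weights.** Classify the words of $\mathcal C_0$ by the sum of their star positions modulo $n$. Let $\mathcal C$ be a largest class, so that $|\mathcal C|\ge|\mathcal C_0|/n$.

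Suppose a place allows all of $K_{\mathcal C}$ and forbids two distinct words $f,g\in\mathcal C$. Form words $f'$ and $g'$ by exchanging letters between $f$ and $g$ as follows.

- If $\{f_e,g_e\}=\{0,1\}$ for some $e$, exchange the letters at $e$. Both new words have an odd number of 1s.
- Otherwise the two sets of star positions differ. They have the same size, so there are $i,j$ with $f_i=*\ne g_i$ and $g_j=*\ne f_j$. Exchange the letters at both $i$ and $j$. The two sums of star positions change by $\pm(j-i)\not\equiv0\pmod n$.

In both cases $f'$ and $g'$ have $d$ stars and lie outside $\mathcal C$, so both are allowed. But
$$\varphi(f')+\varphi(g')=\varphi(f)+\varphi(g)\le2\theta,$$
so one of them is forbidden. This contradiction gives $p(n)\ge|\mathcal C|=\Omega(3^n/n^{3/2})$. ∎

The method also gives a tight bound for the class that contains Winskel's prime event structures.

**Corollary 5.** *The worst-case number of places needed for a singular conjunctive event structure with $n$ events lies between $t(n)$ and $t(n)+n^2+n$. It is therefore $\Theta(2^n/n^{3/2})$.*

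*Proof.* Take the clauses of Theorem C(iii). At most $n^2$ of them have $Z\ne\emptyset$. The others exclude exactly the cells for which $E\setminus y$ lies in a certain down-set not containing $E$. By (2), at most $t(n)$ places with $b=0$ do the same. Add $n$ guards.

Conversely, given a down-set $\Delta$ with $E\notin\Delta$, let the only enablings be $\emptyset\vdash Y$ for $E\setminus Y\notin\Delta$. Then $(\emptyset,E\setminus A)\notin K(\mathbf E)$ exactly when $A\in\Delta$. A place forbids this cell exactly when $a(A)\le\theta$. So the places of any equivalent net express $\Delta$ as a union of threshold families. ∎

## 6. Secured configurations

A set is a *secured configuration* of $\mathbf E$ if it is the union of a sequence $\emptyset=x_0\subseteq x_1\subseteq\cdots$ with every $(x_j,x_{j+1})\in K(\mathbf E)$.

By [4, §5.3], the secured configurations of a conjunctive structure are closed under nonempty intersections, provided they are all left-closed. For locally conjunctive structures the same holds for families contained in a common secured configuration. The authors ask whether the proviso is needed. Both statements fail if it is simply dropped.

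**Proposition E.** *There is a pure conjunctive event structure in which $E$ is secured but a countable intersection of secured configurations is not.*

*Proof.* Let $E$ be the disjoint union of $F=\mathbb N^{\mathbb N}$ and $C=\{c_i:i\in\mathbb N\}$. Give each set $Y$ exactly one enabler. For $Y\subseteq F$ it is
$$\{c_i:\ \{f(i):f\in Y\}\text{ is unbounded}\},$$
and for all other $Y$ it is $\emptyset$. This structure is rooted, pure and conjunctive.

The sequence $\emptyset,C,E,E,\dots$ secures $E$. The set $E\setminus\{c_i\}$ is secured by first performing $C\setminus\{c_i\}$, and then performing the sets $\{f:f(i)=j\}$ for $j=0,1,\dots$ in turn.

The intersection of the sets $E\setminus\{c_i\}$ is $F$. Suppose a sequence $(x_j)$ secures $F$. The enabler of $x_j$ lies in $x_j\cap C=\emptyset$, so $\{f(j):f\in x_j\}$ is bounded. Choose $g(j)$ larger than all its elements. Then $g\in F$ lies in no $x_j$, a contradiction. ∎

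We leave open whether the logarithm in the bound on $p_2(n)$ is necessary.

## References

1. N. G. de Bruijn, C. van Ebbenhorst Tengbergen, D. Kruyswijk. On the set of divisors of a number. *Nieuw Arch. Wiskunde* 23 (1951).
2. J. N. Cooper, R. B. Ellis, A. B. Kahng. Asymmetric binary covering codes. *J. Combin. Theory Ser. A* 100 (2002). arXiv:math/0309081.
3. R. J. van Glabbeek, G. D. Plotkin. Event structures for resolvable conflict. *MFCS 2004*, LNCS 3153, 550–561.
4. R. J. van Glabbeek, G. D. Plotkin. Configuration structures, event structures and Petri nets. *Theoret. Comput. Sci.* 410 (2009). arXiv:0912.4023.
5. R. L. Graham, N. J. A. Sloane. Lower bounds for constant weight codes. *IEEE Trans. Inform. Theory* 26 (1980).
6. B. Gunby, X. He, B. Narayanan, S. Spiro. Antichain codes. arXiv:2212.08406.
7. R. G. Jeroslow. On defining sets of vertices of the hypercube by linear inequalities. *Discrete Math.* 11 (1975).
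8. M. Olsen. On covering codes and upper bounds for the dimension of simple games. arXiv:1609.04960.
9. M. Olsen, S. Kurz, X. Molinero. On the construction of high dimensional simple games. arXiv:1602.01581.
10. C. Prisacariu. Extensions of configuration structures. arXiv:1406.0641.
11. A. D. Taylor, W. S. Zwicker. *Simple Games*. Princeton University Press, 1999.
12. Yu. A. Zuev, V. N. Trishin. Lower bound for the number of inequalities representing a monotone Boolean function of $n$ variables. *Zh. Vychisl. Mat. Mat. Fiz.* 23 (1983), 754–756.
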